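\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}[1]{\medskip\noindent{\sc #1:}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\Large\bf Long Distances from Noisy Short Ones}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Suppose that the squared distances between nearby points of an unknown, evenly spread subset of $\R^d$ are measured once each, with independent errors of mean zero and bounded variance. We show that for $d\ge3$ the errors need not accumulate. For any noise level and any accuracy, a fixed measurement range suffices to estimate the distance between any two points, however far apart, to that accuracy. For small Gaussian noise of level $\sigma$, the error has the optimal order $\sigma$. Both statements fail in the plane. The estimators are built by transporting local coordinate frames along random paths in an auxiliary percolation model, and then using the rigidity of the point set to reduce the error.
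\end{abstract}

\section{Introduction}

In a localization problem, one measures the relative positions of nearby points in a network and tries to reconstruct the whole configuration. If the measurements are difference vectors with independent errors, the problem is linear. The variance of the least squares estimator is then an effective resistance, and it stays bounded in three-dimensional networks; see Barooah and Hespanha (2009).

When only the {\em lengths} of these vectors are measured, the problem is nonlinear. Javanmard and Montanari (2013) analyzed it for random geometric graphs with bounded adversarial errors. In that setting an error proportional to the diameter of the network is unavoidable, since the adversary can imitate a dilation. They proposed, as an open direction, the model in which the squared lengths carry independent errors of mean zero. We prove that in this model, for every evenly spread configuration in dimension $d\ge3$, the error can be bounded independently of the diameter.

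\medskip\noindent{\bf Definitions.} Fix $d\ge2$, $a\in(0,1]$ and a {\bf range} $\rho\ge7$.
\begin{enumerate}
\item A {\bf placement} of a graph $G$ is a map $p$ from its vertices to $\R^d$ with three properties. Distinct vertices are at distance at least $a$. Every point of $\R^d$ is within distance $1$ of a vertex. Two vertices are adjacent if their distance is at most $\rho$, and are not adjacent if it exceeds $\rho+1$.
\item For each edge $xy$ we observe a single number
$$|p(x)-p(y)|^2+z_{xy}.$$
The noise has {\bf level} $\sigma$ if the $z_{xy}$ are independent, with mean zero and variance at most $\sigma^2\rho^2$. (Thus a length of order $\rho$ is measured with error of order $\sigma$.) It is {\bf Gaussian of level} $\sigma$ if moreover each $z_{xy}$ has law $N(0,\sigma^2\rho^2)$.
\item An {\bf estimator} is a function of the observations. It may depend on $G$ and on the numerical parameters, but not on $p$ or on the laws of the errors.
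\end{enumerate}

\begin{thm}\label{thm:main}
Let $d\ge3$.
\begin{description}
\item[(a)] For all $\sigma,\eps>0$ there is $\rho_0=\rho_0(d,a,\sigma,\eps)$ such that the following holds when $\rho\ge\rho_0$. For every graph $G$ and all vertices $x,y$, there is an estimator $T$ such that
\begin{equation}\label{eq:main}
\E\big(T-|p(x)-p(y)|\big)^2\le\eps^2
\end{equation}
for every placement $p$ of $G$ and every noise of level $\sigma$.
\item[(b)] For every $\rho\ge7$ there are $\sigma_0,C>0$, depending on $d,a,\rho$, such that for Gaussian noise of level $\sigma\le\sigma_0$ the same conclusion holds with $\eps=C\sigma$.
\end{description}
In both cases $T$ uses only edges within distance $O(|p(x)-p(y)|+\rho)$ of $p(x)$.
\end{thm}

\begin{cor}\label{cor:pos}
In either setting, for every finite set $A$ of vertices there is an estimator $\hat p:A\to\R^d$ such that, for some random isometry $g$,
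$$\E|\hat p(x)-g(p(x))|^2\le C(d,a)\,\eps^2\qquad\mbox{for all }x\in A.$$
\end{cor}

The restriction on the dimension is necessary.

\begin{prop}\label{prop:plane}
Let $d=2$, $a\le1/2$ and $\rho\ge7$, and let the noise be Gaussian of any level $\sigma>0$. There is a graph $G$ such that, for all large integers $L$ and suitable vertices $x,y$ at distance of order $L$, every estimator of $|p(x)-p(y)|$ has mean square error at least $c(\rho)\sigma^2\log L$ for some placement $p$.
\end{prop}

In Theorem \ref{thm:main} the degrees and the noise level are fixed, there are no anchors with known positions, and the configuration is not assumed random. We know of no published bound under these conditions that is independent of $|p(x)-p(y)|$. The stability theorems of Arias-Castro and Vishwanath (2023) require the sum of all squared errors to be small, and their constants depend on the network. The Fisher information computations of Shen, Wymeersch and Win (2010) give lower bounds.

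The closest result in method is due to Abbe, Massouli\'e, Montanari, Sly and Srivastava (2018). They recover elements of a {\em compact} group attached to the sites of $\Z^d$, $d\ge3$, from measurements of ratios that are unbiased up to a known factor. Their estimator averages products along the unpredictable paths of Benjamini, Pemantle and Peres (1998). We use this device too, but meet two further obstacles.

First, the matrix relating two neighboring frames is a rational function of the squared lengths, so we have unbiased estimates only for its numerator and denominator. A fixed bias in the ratio could accumulate linearly with the distance. We avoid this by treating the unknown denominator as the probability that a site is open in a fictitious percolation model. Second, a bounded error in orientation does not give a bounded error in position. Averaging over paths only makes the relative error at scale $r$ a small negative power of $r$. We then use rigidity to bring it below $r^{-1}$.

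Section 2 reduces the problem to the construction of accurate ``surveys'' at all scales. Section 3 shows how to improve a survey whose bias is very small, and Section 4 constructs a survey with such a bias. The results stated above are deduced in Section 5. Section 6 lists some questions that remain open.

\section{Accurate surveys determine all distances}

In Sections 2--4 we assume $d\ge3$. We write $|\cdot|$ for Euclidean norms, $\|X\|_2=(\E|X|^2)^{1/2}$, and $\|u\|$ for the maximum norm of a site $u\in\Z^d$. Let $Q_j(u)=\{w\in\Z^d:\|w-u\|\le j\}$.

For $\Lambda\ge1$, a {\bf $\Lambda$-chart} is a map $c:\Z^d\to\R^d$ whose image comes within $\Lambda$ of every point, and which satisfies
$$\Lambda^{-1}\|u-v\|-\Lambda\le|c_u-c_v|\le\Lambda\|u-v\|.$$
For $r$ a power of $2$, its rescaled block averages are
$$c^r_u=r^{-d-1}\sum_{w\in ru+[0,r)^d}c_w .$$
Our unknown will be a $\Lambda_0$-chart $t$. Put
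$$\Lambda_1=\Lambda_0+2,\qquad\Lambda=3\Lambda_1,\qquad k=\lceil9\Lambda^2\rceil,\qquad R=6k.$$
Any map within distance $1$ of $t$ is a $\Lambda_1$-chart. If $c$ is a $\Lambda_1$-chart, then every $c^r$ is a $\Lambda$-chart. For a $\Lambda$-chart, $|c_u-c_v|\le8\Lambda$ implies $\|u-v\|\le k$. Constants in Sections 2--4 may depend on $d$, on $\Lambda_0$, and on the exponents $K,\theta$ introduced below.

A simplex is {\bf fat} if its $d$ edge vectors at one vertex have determinant at least $1$ in absolute value. An {\bf infinitesimal motion} is an affine map of $\R^d$ with antisymmetric linear part.

\begin{lem}\label{lem:local}
{\rm(i)} If a set comes within $\Lambda\ge1$ of every point of $\R^d$, then it contains a fat simplex in every closed ball of radius $3\Lambda$.

Let $c_0,\dots,c_m$ be points of diameter $O(1)$ that include a fat simplex.

{\rm(ii)} If $c'_0,\dots,c'_m$ have diameter $O(1)$, and corresponding squared distances differ by at most $h$, then some isometry $g$ satisfies $g(c_i)=c'_i+O(h)$ for all $i$.

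{\rm(iii)} If $|\ip{c_i-c_j}{f_i-f_j}|\le h$ for all $i,j$, then some infinitesimal motion $g$ satisfies $g(c_i)=f_i+O(h)$ for all $i$.
\end{lem}

\pf{Proof} (i) Choose the vertices successively. Given a proper affine subspace, some point within $2\Lambda$ of the center is at distance at least $2\Lambda$ from it. So the next vertex can be chosen at distance at least $\Lambda$ from the affine span of the previous ones.

For the other parts, assume that $c_0=c_0'=f_0=0$ and that $c_0,\dots,c_d$ is fat. The matrix with columns $c_1,\dots,c_d$ then has bounded inverse.

(ii) Let $M$ be linear with $Mc_j=c'_j$ for $j\le d$. By polarization, $\ip{c'_i}{c'_j}=\ip{c_i}{c_j}+O(h)$. Hence $M^TM=I+O(h)$, and $M=g+O(h)$ with $g$ orthogonal. For $j\le d$ and all $i$ we get $\ip{g^Tc'_i-c_i}{c_j}=O(h)$, as required.

(iii) Let $Mc_j=f_j$ for $j\le d$. Now $\ip{c_i}{f_j}+\ip{c_j}{f_i}=O(h)$. This gives $M+M^T=O(h)$ and $f_i=-M^Tc_i+O(h)$. Take $g=(M-M^T)/2$. \qed

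In particular, a $\Lambda$-chart has a fat simplex in the image of each $Q_k(u)$. We will glue motions together using the following observation. If two affine maps differ by $O(h)$ on a fat simplex of diameter $O(1)$, then they differ by $O((1+\ell)h)$ within distance $\ell$ of it.

Let $E_u$ be the matrix with columns $t_{u+w}-t_u$, indexed by $w\in Q_k(0)$. By part (i) of the lemma, $E_uE_u^T$ has bounded inverse. Define
$$\Gamma_u=E_u^TE_u,\qquad L_{uv}=E_u^T(E_uE_u^T)^{-1}E_v .$$
These matrices are bounded uniformly over {\em all} pairs $u,v$, and
\begin{equation}\label{eq:cocycle}
L_{uv}L_{vw}=L_{uw},\qquad E_uL_{uv}=E_v .
\end{equation}
Let $\xi_u$ be the vector listing the entries of $\Gamma_u$, and of $L_{uv}$ for the $2d$ nearest neighbors $v$ of $u$. Fix a constant $\gamma_0>0$ such that $8\gamma_0(1+|\xi_u|^2)\le1$ for all $\Lambda_0$-charts and all $u$.

\medskip\noindent{\bf Definition.} Let $0<\delta<1/2$. Independent random vectors $X_{u,i}$, where $u\in\Z^d$ and $1\le i\le n$, are {\bf $\delta$-readings} of $t$ if
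\begin{equation}\label{eq:reading}
\E X_{u,i}=q_u\,(1,\xi_u),\qquad\delta^2/2\le1-q_u\le\delta^2,\qquad{\rm Cov}\,X_{u,i}\preceq\gamma_0\delta^2I .
\end{equation}
The numbers $q_u$ are unknown, but they do not depend on $i$.

\begin{prop}\label{prop:read}
There are $n,\delta_0,C$ such that, for $\delta\le\delta_0$, every distance $|t_u-t_v|$ can be estimated with root mean square error at most $C\delta$ from $n$ $\delta$-readings per site. Only sites within $C\|u-v\|$ of $u$ are used.
\end{prop}

We will not estimate $t$ directly. In Section 4 we define, for small $\delta$, a deterministic map $s:\Z^d\to\R^d$ that depends only on $t$ and $(q_u)$ and satisfies
\begin{equation}\label{eq:st}
|s_u-t_u|\le C\delta^2\le1 .
\end{equation}

\noindent{\bf Definition.} A {\bf survey} at scale $r$, with {\bf error} $\eps$, {\bf bias} $\beta$ and {\bf reach} $A$, is a family of estimators $Y_{uv}$, $0<\|u-v\|\le R$, such that $Y_{uv}$ uses only readings in $Q_{Ar}(ru)$ and
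$$\big\|Y_{uv}-|s^r_u-s^r_v|^2\big\|_2\le\eps,\qquad\big|\E Y_{uv}-|s^r_u-s^r_v|^2\big|\le\beta .$$
An exponent $\theta$ is {\bf attainable} if for every $K\ge1$ there are $n,\delta_0,A,C$ with the following property. For all $\delta\le\delta_0$ and all $r\in\{1,2,4,\dots\}$, there is a survey at scale $r$ that uses $n$ $\delta$-readings per site and has reach $A$, error $C\delta r^{-\theta}$ and bias $C(\delta/r)^K$.

\begin{prop}\label{prop:improve}
Let $\kappa=1/(160(d+2))$. If $\theta\in[1/8,d/2)$ is attainable, then so is $(1-\kappa)\theta+\kappa d/2$.
\end{prop}

\begin{prop}\label{prop:base}
The exponent $1/8$ is attainable.
\end{prop}

These two propositions are proved in the next two sections.

\pf{Proof of Proposition \ref{prop:read}} Since $d/2>5/4$, finitely many applications of Proposition \ref{prop:improve} show that $5/4$ is attainable. Let $J\ge0$ be minimal with $2^J\ge\|u-v\|$. For $0\le j\le J$ take a survey $Y^j$ at scale $2^j$ with error $C\delta2^{-5j/4}$. All these surveys may use the same readings.

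Put $u_j=\lfloor2^{-j}u\rfloor$ and $v_j=\lfloor2^{-j}v\rfloor$. For a $\Lambda_1$-chart $c$, let $h_j(c)$ be the maximum of
$$\big|\,|c^{2^j}_w-c^{2^j}_{w'}|^2-Y^j_{ww'}\big|$$
over pairs in $Q_{3k}(u_j)$ and pairs in $Q_{3k}(v_j)$. Set $\Psi(c)=\sum_j2^jh_j(c)$. Then $\|\Psi(s)\|_2\le C\delta$. Choose a $\Lambda_1$-chart $\hat s$ that minimizes $\Psi$ to within $\delta$. Only finitely many coordinates matter, so the choice can be made measurably from a countable set.

Let $\Delta_j=2^j(h_j(s)+h_j(\hat s))$. Consider the blocks of side $2^j$ indexed by $Q_{3k}(u_j)$. By Lemma \ref{lem:local}(ii), some isometry $g_j$ maps the averages of $s$ over these blocks to within $C\Delta_j$ of the averages of $\hat s$. Each block of side $2^{j+1}$ indexed by $Q_k(u_{j+1})$ is a union of such blocks. Since $g_j$ is affine, it differs from $g_{j+1}$ by at most $C(\Delta_j+\Delta_{j+1})$ at the averages of $s$ over these larger blocks. After rescaling by $2^{-j-1}$, those averages include a fat simplex at bounded distance from the rescaled point $s_u$. So the same bound, with a larger $C$, holds at $s_u$. Summing over $j$,
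$$|g_J(s_u)-\hat s_u|\le C\sum_j\Delta_j .$$
Likewise we obtain an isometry $g'_J$ for $v$. Since $\|u_J-v_J\|\le1$, both $g_J$ and $g'_J$ are controlled on the blocks indexed by $Q_k(v_J)$, and they differ by at most $C\Delta_J$ at $s_v$. Therefore
$$\big|\,|\hat s_u-\hat s_v|-|s_u-s_v|\,\big|\le C\big(2\Psi(s)+\delta\big).$$
By (\ref{eq:st}), the estimator $|\hat s_u-\hat s_v|$ has the required accuracy. \qed

\section{Rigidity improves a survey with small bias}

We pass from scale $r$ to scale $\ell r$, where $\ell$ is a power of $2$. Fix $u,v$ with $0<\|u-v\|\le R$, and let $U=\ell u+[0,\ell)^d$ and $V=\ell v+[0,\ell)^d$. Let $W=Q_{C\ell}(\ell u)$, with $C>k$ so large that the following holds for every $\Lambda$-chart $c$: if $c_w$ is within $4\Lambda$ of the convex hull of $c(U\cup V)$, then $w\in W$. For $f,f':W\to\R^d$ define
$$\phi(f)=\ell^{-d-1}\Big(\sum_Uf_w-\sum_Vf_w\Big),\qquad
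\Phi(f,f')=\big(\ip{f_w-f_{w'}}{f'_w-f'_{w'}}\big)_{w,w'} ,$$
where $w,w'$ range over pairs in $W$ with $0<\|w-w'\|\le R$. A survey at scale $r$ estimates $\Phi(s^r,s^r)$, and we wish to estimate $|\phi(s^r)|^2=|s^{\ell r}_u-s^{\ell r}_v|^2$. The gain comes from part (iii) of the next lemma, a discrete relative of Korn's inequality.

\begin{lem}\label{lem:korn}
Let $c,c'$ be restrictions of $\Lambda$-charts to $W$, and let $f:W\to\R^d$.

{\rm(i)} Some isometry $g$ satisfies $|g\circ c-c'|\le C\ell^{2+d/2}\max|\Phi(c,c)-\Phi(c',c')|$, where the maximum is over entries.

{\rm(ii)} Some infinitesimal motion $g$ satisfies $|g\circ c-f|\le C\ell^{2+d/2}|\Phi(c,f)|$.

{\rm(iii)} $|\ip{\phi(c)}{\phi(f)}|\le C\ell^{-d/2}|\Phi(c,f)|$.
\end{lem}

\pf{Proof} For (i) and (ii), let $h$ be the largest absolute entry of $\Phi(c,c)-\Phi(c',c')$, respectively of $\Phi(c,f)$. Apply Lemma \ref{lem:local} to each box $Q_{k+1}(w)\subset W$. Boxes with neighboring centers share a fat simplex, so their motions differ by $O(\ell h)$ on $c(W)$. Any two centers are joined by $O(\ell)$ steps. Hence one motion has error $O(\ell^2h)$ at every site of $W$.

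For (iii), fix $x,y\in U\cup V$ and let $I$ be the segment from $c_x$ to $c_y$. We claim that
\begin{equation}\label{eq:strut}
|\ip{c_x-c_y}{f_x-f_y}|\le C\ell\sum_{w,w':\ {\rm dist}(c_w,I)\le4\Lambda}|\Phi(c,f)_{ww'}| .
\end{equation}
Divide $I$ into the least number of equal pieces of length at most $\Lambda$, with division points $z_i$. Let $h_i$ be the largest $|\Phi(c,f)_{ww'}|$ with $c_w,c_{w'}$ within $4\Lambda$ of $z_i$. Lemma \ref{lem:local} gives an infinitesimal motion $g_i$ with $g_i(c_w)=f_w+O(h_i)$ at these sites. Consecutive sets of sites share a fat simplex, so $|g_i(z_{i+1})-g_{i+1}(z_{i+1})|\le C(h_i+h_{i+1})$. By antisymmetry, $\ip{c_x-c_y}{g_i(z)}$ is constant for $z\in I$. Summing over $i$ proves (\ref{eq:strut}).

A given site $w$ appears in (\ref{eq:strut}) for at most $C\ell^{d+1}$ pairs $x,y$. Indeed, by symmetry we may suppose that $c_w$ is within $4\Lambda$ of the half of $I$ nearer to $c_x$. Given $y$, the point $c_x$ is then within $8\Lambda$ of the segment from $c_w$ to $2c_w-c_y$. This leaves $O(\ell)$ choices for $x$.

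Let $\chi=1$ on $U$ and $\chi=-1$ on $V$. Since $\sum\chi=0$,
$$\ip{\phi(c)}{\phi(f)}=-\tfrac12\ell^{-2d-2}\sum_{x,y\in U\cup V}\chi(x)\chi(y)\ip{c_x-c_y}{f_x-f_y}.$$
The absolute value is therefore at most $C\ell^{-d}\sum|\Phi(c,f)_{ww'}|$. This sum has $O(\ell^d)$ terms, and Cauchy--Schwarz gives (iii). \qed

To keep the bias small we expand around a pilot estimate and use independent data for the factors of each product. This is a familiar method for estimating smooth functionals; see Nemirovski (2000) and Koltchinskii and Li (2023).

\pf{Proof of Proposition \ref{prop:improve}} Let $L$ be the new scale and let $K$ be given; we may take $K$ to be an integer. Put $\ell=2^{\lfloor\kappa\log_2L\rfloor}$ and $r=L/\ell\ge\sqrt L$. By hypothesis, disjoint sets of readings provide any fixed number of independent surveys at scale $r$, with bounded reach, error $\eps=C\delta r^{-\theta}$ and bias $\beta=C(\delta/r)^{2K+d+3}$. Let $H=C'\ell^{d+2}$ with $C'$ a large constant. Since $\ell^{d+2}\le r^{1/80}$, for small $\delta$ we have
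\begin{equation}\label{eq:small}
H\le\eps^{-1/10},\qquad\beta\le\eps^2 .
\end{equation}
Write $c=s^r|_W$, $D=\Phi(c,c)$ and $h=\eps^{3/4}$.

{\em The pilot.} Take entrywise medians of $m$ surveys. Say that the pilot succeeds if all these medians are within $h$ of the entries of $D$. By Chebyshev's inequality, it fails with probability at most $C\ell^d(4\eps^{1/2})^{m/2}$. Fix a countable dense set of restrictions of $\Lambda$-charts to $W$. Let $c^0$ be its first element for which $D^0=\Phi(c^0,c^0)$ is entrywise within $2h$ of the medians, or its first element if there is no such choice.

Let $M$ be the Moore--Penrose inverse of the map $f\mapsto2\Phi(c^0,f)$. By Lemma \ref{lem:korn}(ii), the kernel of this map consists of the infinitesimal motions of $c^0$, and $M$ has norm at most $C\ell^{2+d/2}$. Define recursively
$$f_0=0,\qquad f_{j+1}=M\big(Y-D^0-\Phi(f_j,f'_j)\big).$$
Here $Y$ is a fresh survey, and $f_j,f'_j$ are two versions of the previous stage, computed from the same pilot and from disjoint fresh surveys. With $J=32K$, our estimator is
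$$Y^*=\ip{\phi(c^0+f_J)}{\phi(c^0+f'_J)} .$$
It uses boundedly many surveys, and has bounded reach at scale $L$.

{\em Bias.} Condition on a successful pilot. Let $g$ be an isometry minimizing $|g\circ c-c^0|$, and put $f=g\circ c-c^0$. Then $|f|\le Hh$ by Lemma \ref{lem:korn}(i). By minimality, $f$ is orthogonal to the infinitesimal motions of $c^0+f$. It is then orthogonal to those of $c^0$, because $\ip{f_w}{Af_w}=0$ for antisymmetric $A$. Since $D-D^0=2\Phi(c^0,f)+\Phi(f,f)$, it follows that $f=M(D-D^0-\Phi(f,f))$. Hence
\begin{equation}\label{eq:picard}
f_{j+1}-f=M(Y-D)-M\big(\Phi(f_j,f'_j)-\Phi(f,f)\big).
\end{equation}
By the choice of $H$,
$$\|M(Y-D)\|_2\le H\eps,\qquad|M(\E Y-D)|\le H\beta,\qquad|M\Phi(e,e')|\le H|e||e'| .$$
Induction, using (\ref{eq:small}) and the independence of $f_j$ and $f_j'$, gives $\|f_j\|_2\le2Hh$. The last term in (\ref{eq:picard}) therefore has $L^2$ norm at most $5H^3h^2\le5\eps^{6/5}$.

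Let $b_j$ be the largest value of $|\E f_j-f|$ among the versions of stage $j$. Independence gives $\E\Phi(f_j,f_j')=\Phi(\E f_j,\E f'_j)$, so
$$b_{j+1}\le H\beta+3H^2h\,b_j\le H\beta+\eps^{1/2}b_j .$$
As $b_0\le1$ and $|\phi(c^0+f)|=|\phi(c)|\le C$, we obtain
$$\big|\E Y^*-|\phi(c)|^2\big|\le C(H\beta+\eps^{J/2})\le C(\delta/L)^K .$$

{\em Error.} Still conditioning on the pilot, expand $Y^*$ using (\ref{eq:picard}). Since $|f|\le\eps^{13/20}$ and $\|f_J-f\|_2\le C\eps^{9/10}$,
$$Y^*-|\phi(c)|^2=\ip{\phi(c^0)}{\phi\big(M(Y-\E Y)+M(Y'-\E Y')\big)}+O(\eps^{6/5})\quad\mbox{in }L^2,$$
where $Y,Y'$ are the surveys used in the last stage. The map $y\mapsto2\Phi(c^0,My)$ is an orthogonal projection. So by Lemma \ref{lem:korn}(iii), the functional $y\mapsto\ip{\phi(c^0)}{\phi(My)}$ has norm at most $C\ell^{-d/2}$. Each entry of a survey is independent of all but boundedly many others, so ${\rm Cov}\,Y\preceq C\eps^2I$. Also $\eps^{6/5}\le\eps\ell^{-d/2}$ by (\ref{eq:small}). The conditional error is thus at most
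$$C\eps\ell^{-d/2}\le C\delta L^{-(1-\kappa)\theta-\kappa d/2}.$$

{\em Failure of the pilot.} Whatever the pilot, $c^0$ is the restriction of a $\Lambda$-chart, and the bound on $M$ holds. The recursion then bounds the conditional second moment of $Y^*$ by a power of $1/\eps$ that depends on $J$ but not on $m$. If $m$ is a sufficiently large constant, failure contributes at most $C\eps^{J}$ to both the error and the bias. \qed

\section{Averaging over unpredictable paths yields a first survey}

We first replace the readings by more convenient data. A function of several vectors is {\em multi-affine} if it is affine in each of them separately.

\begin{lem}\label{lem:compare}
Let $(X_i)$ and $(X'_i)$ be two finite families of independent random vectors, with $\E X_i=\E X'_i$ and ${\rm Cov}\,X_i\preceq{\rm Cov}\,X'_i$. If $F$ is multi-affine, then $\E F(X)=\E F(X')$ and $\E F(X)^2\le\E F(X')^2$.
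\end{lem}

\pf{Proof} Take the two families independent. Replace one vector at a time, conditioning on all the others. \qed

The {\bf percolation model} has three layers $i=0,1,2$. Site $u$ is open in layer $i$ (written $\omega^i_u=1$) with probability $q_u$. If it is open, we see $\tilde\xi^i_u=\xi_u+\delta\zeta^i_u$, where $\zeta^i_u$ is a standard Gaussian vector. All these variables are independent. Write $\tilde\Gamma^i_u$ and $\tilde L^i_{uv}$ for the corresponding parts of $\tilde\xi^i_u$.

The vector $\omega^i_u(1,\tilde\xi^i_u)$ has mean $q_u(1,\xi_u)$. Its inner product with $(\alpha,\beta)$ has variance
$$q_u(1-q_u)\big(\alpha+\ip\beta{\xi_u}\big)^2+q_u\delta^2|\beta|^2\ \ge\ \gamma_0\delta^2(\alpha^2+|\beta|^2).$$
Suppose that an estimator in this model uses finitely many sites and, for each value of $\omega$, is multi-affine in the observed vectors $\tilde\xi^i_u$. Write the indicator of each value of $\omega$ as a product of factors $\omega_u^i$ and $1-\omega^i_u$. This exhibits the estimator as a multi-affine function of the vectors $\omega^i_u(1,\tilde\xi^i_u)$. By (\ref{eq:reading}) and Lemma \ref{lem:compare}, substituting readings for these vectors preserves the mean and does not increase the variance. So it suffices to prove Proposition \ref{prop:base} in the percolation model, with an estimator of this form.

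\medskip\noindent{\bf Closed sites.} Let $B_i$ be the set of closed sites in layer $i$, and let $B=B_0\cup B_1\cup B_2$. Paths will always have nearest-neighbor steps. The {\em $*$-components} of a set are its components for the adjacency $\|u-v\|\le1$, and its {\em clumps} are its components for the adjacency $\|u-v\|\le2$. For small $\delta$, all clumps of $B$ are a.s.\ finite.

A finite $*$-connected set $\cC$ {\em encloses} the sites that are not in the infinite nearest-neighbor component of $\Z^d\setminus\cC$. These sites lie in the bounding box of $\cC$. A site is {\em free} for a set if no $*$-component of the set encloses it; it is then free for every subset as well. Let $\pi_B(u)$ be the first site in the sequence $u,u+e_1,u+2e_1,\dots$ that is free for $B$, and use the same notation for other sets.

Let $\partial\cC$ consist of the sites that are $*$-adjacent to $\cC$ and not enclosed by it. For finite $*$-connected $\cC$, this set is nearest-neighbor connected (Kesten 1986, Lemma 2.23; see also Tim\'ar 2013). Consequently, a path whose endpoints are free for a finite set can be {\bf rerouted} to avoid that set. For each $*$-component $\cC$ that the path meets, the sites just before the first visit and just after the last visit lie in $\partial\cC$, and we join them within $\partial\cC$. Finally we erase loops. Apart from sites of the original path, the result uses only boundaries of $*$-components that met the original path.

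Let $\cal F$ be a family of finite sets, and let $\Sigma$ be the total size of the $*$-components of $B$ that belong to $\cal F$. Distinct components are disjoint, so for $\lambda\ge1$,
\begin{equation}\label{eq:peierls}
\E\lambda^\Sigma\le\prod_{\cC\in\cal F}\big(1+(3\delta^2\lambda)^{|\cC|}\big)\le\exp\sum_{\cC\in\cal F}(3\delta^2\lambda)^{|\cC|}.
\end{equation}
The same holds for clumps, and for the restriction of $B$ to a box. At most $C^m$ $*$-connected sets of size $m$ enclose a given site. Let $\Sigma_j(u)$ be the total size of the $*$-components of $B$ that enclose one of $u,\dots,u+(j-1)e_1$. Taking $\lambda$ to be a small multiple of $\delta^{-2}$ gives
\begin{equation}\label{eq:tail}
\P[\Sigma_j(u)\ge m]\le e^j(C\delta^2)^m .
\end{equation}
If none of these $j$ sites is free, then $\Sigma_j(u)\ge j$. Hence $\P[\|\pi_{B_i}(u)-u\|\ge j]\le(C\delta^2)^j$. We define
$$s_u=\E\,t_{\pi_{B_1}(u)}=\E\,t_{\pi_{B_2}(u)} .$$
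Then (\ref{eq:st}) holds. Moreover $\|t_{\pi_{B_i}(u)}-s_u\|_2\le C\delta$, and this difference has bounded fourth moment.

\medskip\noindent{\bf The paths.} We use Theorem 1.1(a) of Benjamini, Pemantle and Peres (1998). It provides, for each $\alpha<1$, an integer-valued process with steps $\pm1$ such that, given its history up to any time, the conditional probability of any specified value $i$ steps later is at most $C_\alpha i^{-\alpha}$. Take $\alpha=3/4$, and let $(S_j)$ consist of $d-1$ independent copies started at $0$. Then
\begin{equation}\label{eq:unpred}
\P[S_{j+i}=w\mid S_0,\dots,S_j]\le Ci^{-3/2}\qquad(w\in\Z^{d-1},\ i\ge1).
\end{equation}

Fix an integer $K\ge1$, a scale $r$, and sites $u,v$ with $0<\|u-v\|\le R$. Let
$$U=ru+[0,r)^d,\quad V=rv+[0,r)^d,\quad Z=U-(2R+2)re_1,\quad b=4K+\lceil\log r\rceil .$$
Given $z\in Z$ and $x\in U\cup V$, put $m=x_1-z_1$, so that $\|x-z\|=m\le Cr$. The {\em skeleton} from $z$ to $x$ is
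$$y_j=\big\lfloor z+\tfrac jm(x-z)\big\rfloor+\big(0,S_{\min(j,m-j)}\big),\qquad0\le j\le m .$$
(Reflecting the process at the midpoint follows Abbe et al.\ 2018.) Its steps have norm at most $2$. Join consecutive points by shortest paths, using a fixed rule. Let $\gamma$ be the union of the resulting path with the two segments $z+[0,b]e_1$ and $x+[0,b]e_1$.

Choose a box $\Omega=Q_{Ar}(ru)$ containing the $4b$-neighborhoods of all such $\gamma$. Let $\cG$ be the event that
\begin{itemize}
\item every clump of $B\cap\Omega$ has at most $b$ sites, and
\item for each $w\in U\cup V\cup Z$, the $*$-components of $B\cap\Omega$ that enclose a site of $w+[0,b]e_1$ have total size less than $b$.
\end{itemize}
Let $\cG'\subset\cG$ be the event that, in addition, the second condition holds with $B$ in place of $B\cap\Omega$. By (\ref{eq:tail}) and a count of clumps, for small $\delta$,
\begin{equation}\label{eq:good}
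1-\P(\cG')\le Cr^d(C\delta^2)^b\le C(\delta/r)^{4K}.
\end{equation}
On $\cG$, the sites $\tilde z=\pi_{B\cap\Omega}(z)$ and $\pi_i(x)=\pi_{B_i\cap\Omega}(x)$ lie on the two end segments of $\gamma$. On $\cG'$ we also have $\pi_i(x)=\pi_{B_i}(x)$, because all the relevant components lie in $\Omega$.

For $i=1,2$, on the event $\cG$, follow $\gamma$ from $\tilde z$ to $\pi_i(x)$ and reroute it around $B_i\cap\Omega$. Call the resulting path $\tilde\gamma$. It is self-avoiding and open in layer $i$. It has length at most $Crb$, and stays within $Cb$ of the skeleton.

\begin{lem}\label{lem:overlap}
Let $\gamma,\gamma'$ be independent of each other and of $\omega$, each with independent uniform endpoints in $Z$ and $U\cup V$. Fix a layer. Let $N=|\tilde\gamma\cap\tilde\gamma'|$ on $\cG$, and $N=0$ otherwise. There is $\eta>0$ such that, for small $\delta$,
$$\P[N>0]\le Cb^dr^{2-d},\qquad\E e^{\eta N}\le Cr^{1/4}.$$
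\end{lem}

\pf{Proof} Condition on $\gamma'$, and denote its skeleton by $(y'_j)$. If $N>0$, then some $y_j$ is one of the $O(rb^d)$ sites within $Cb$ of that skeleton. Condition further on $S$, on $z_1$ and $x_1$, and on which of $U,V$ contains $x$. A given site can then equal $y_j$ for only one $j$. This has probability at most $Cr^{1-d}$, since one of $j/m$ and $1-j/m$ is at least $1/2$. The first bound follows.

A site of $\tilde\gamma\cap\tilde\gamma'$ either lies in $\gamma\cap\gamma'$, or is $*$-adjacent to a clump of $B\cap\Omega$ that comes within distance $1$ of both $\gamma$ and $\gamma'$. Thus $N\le|\gamma\cap\gamma'|+3^d\Sigma$, where $\Sigma$ is the total size of these clumps. There are at most $C^n$ candidates of size $n$ next to a given $w\in\gamma$, and there are none unless $2n\ge{\rm dist}(w,\gamma')$. For fixed $\eta\le1$ and small $\delta$, inequality (\ref{eq:peierls}) therefore gives
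$$\E[e^{\eta N}\mid\gamma,\gamma']\le\exp\Big(2\eta\sum_{w\in\gamma}e^{-{\rm dist}(w,\gamma')}\Big)\le\exp\Big(C_1\eta b+C_1\eta\sum_j\psi(y_j)\Big),$$
where $\psi(w)=\sum_je^{-\|w-y'_j\|}$ and $C_1$ depends only on $d$.

Each hyperplane $\{w_1={\rm const}\}$ contains at most one $y_j'$, so the sum of $\psi$ over any such hyperplane is bounded. Condition on $\gamma',z,x$. By (\ref{eq:unpred}),
$$\E\Big[\sum_{j\le i\le m/2}\psi(y_i)\ \Big|\ S_0,\dots,S_j\Big]\le C_2\qquad\mbox{for all }j,$$
where $C_2$ depends only on $d$. Ordering the indices and conditioning successively (Khas'minskii's argument) shows that $\sum_{j\le m/2}\psi(y_j)$ has $n$th moment at most $n!\,C_2^n$. The same applies to the other half of the skeleton, read backwards from $x$. By Cauchy--Schwarz, $\E e^{\eta N}\le2e^{C_1\eta b}$ when $\eta\le1/(4C_1C_2)$. It remains to require also $C_1\eta\le1/4$. \qed

\pf{Proof of Proposition \ref{prop:base}} Let ${\bf 1}_w$ be the coordinate vector indexed by $w\in Q_k(0)$, so that $E_u{\bf 1}_w=t_{u+w}-t_u$. For a rerouted path $\tilde\gamma=(w_0,\dots,w_n)$ in layer $i$, set
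$$W^i(\gamma)=\sum_{j=0}^{n-1}\tilde L^i_{w_0w_1}\cdots\tilde L^i_{w_{j-1}w_j}{\bf 1}_{w_{j+1}-w_j}.$$
The factors in each product come from distinct sites. By (\ref{eq:cocycle}),
\begin{equation}\label{eq:transport}
E_{\tilde z}\,\E[W^i(\gamma)\mid\omega]=t_{\pi_i(x)}-t_{\tilde z}.
\end{equation}
Choose $z$ uniformly in $Z$ and $x^1,x^2$ uniformly in $U\cup V$, independently. Let $\gamma^1,\gamma^2$ run from $z$ to $x^1,x^2$, using independent copies of $S$. Write ${\rm Av}$ for the average over all these choices, and let $\chi=1$ on $U$ and $\chi=-1$ on $V$. Define $Y_{uv}=0$ off $\cG$, and on $\cG$ put
$$Y_{uv}=4r^{-2}\,{\rm Av}\Big[\chi(x^1)\chi(x^2)\ W^1(\gamma^1)^T\,\tilde\Gamma^0_{\tilde z}\ W^2(\gamma^2)\Big].$$
This uses only sites in $\Omega$, and for fixed $\omega$ it is multi-affine.

{\em The conditional mean.} In (\ref{eq:transport}), the term $t_{\tilde z}$ cancels when we average against $\chi$. So on $\cG'$,
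$$\E[Y_{uv}\mid\omega]=\ip{a_1}{a_2},\qquad\mbox{where}\quad a_i=r^{-d-1}\sum_{x\in U\cup V}\chi(x)\,t_{\pi_{B_i}(x)} .$$
The vectors $a_1,a_2$ are independent. Each has mean $s^r_u-s^r_v$ and is within $C\delta/r$ of it in $L^2$. On $\cG$ the same formula holds with $\pi_i$ in place of $\pi_{B_i}$, so $\E[Y_{uv}\mid\omega]$ is bounded. Since $\ip{a_1}{a_2}$ has bounded fourth moment, (\ref{eq:good}) gives
$$\big\|\E[Y_{uv}\mid\omega]-\ip{a_1}{a_2}\big\|_2\le C(\delta/r)^K .$$
This proves the required bound on the bias. It also shows that $\E[Y_{uv}\mid\omega]$ is within $C\delta/r$ of $|s^r_u-s^r_v|^2$ in $L^2$.

{\em The conditional variance.} Fix $\omega\in\cG$. The expression inside ${\rm Av}$ is a sum of at most $(Crb)^2$ matrix products. Expand each observed matrix as its true value plus noise. By (\ref{eq:cocycle}), every run of true matrices has bounded product. So a term containing $j$ noise factors has $L^2$ norm at most $C(C\delta)^j$. Two such terms are orthogonal unless their noise factors come from the same sites and layers.

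Consider two choices of $(z,\gamma^1,\gamma^2)$, and let $N_i$ be the number of sites they both use in layer $i$. The covariance of the two expressions is at most
$$C(rb)^4\big((1+C\delta^2)^{N_0+N_1+N_2}-1\big)$$
in absolute value. We have $N_0\le N_1$, because the paths start at the site used in layer $0$. For small $\delta$ the last factor is therefore at most $C\delta^2\sum_{i=1}^2e^{\eta N_i/2}{\bf 1}_{\{N_i>0\}}$. Now average over $\omega$ and over two independent choices. Cauchy--Schwarz and Lemma \ref{lem:overlap} give
$$\E\,{\rm Var}(Y_{uv}\mid\omega)\le C\delta^2b^4\,(b^dr^{2-d})^{1/2}\,r^{1/8}\le C\delta^2r^{-1/4},$$
since $d\ge3$. Thus the error is at most $C\delta r^{-1/8}$. \qed

\section{Noisy lengths yield readings}

We first show that the graph alone determines a rough picture of the placement.

\begin{lem}\label{lem:rough}
Let $p,p'$ be placements of the same graph.

{\rm(i)} $|p(x)-p(y)|\le C(|p'(x)-p'(y)|+1)$, where $C$ depends only on $d$ and $a$.

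{\rm(ii)} If $|p'(x)-p'(y)|\le\rho$, then $|p(x)-p(y)|=|p'(x)-p'(y)|+o(\rho)$ as $\rho\to\infty$, uniformly over graphs, placements and vertices.
\end{lem}

\pf{Proof} (i) By chaining vertices along a segment, it suffices to bound $h=|p(x)-p(y)|$ when $|p'(x)-p'(y)|\le3$. Consider the vertices in the closed neighborhood of $x$ but not in that of $y$. Under $p'$ they lie in a spherical shell of width $4$, so there are at most $C\rho^{d-1}$ of them. Under $p$, the unit balls around them cover all points within $\rho-1$ of $p(x)$ and farther than $\rho+2$ from $p(y)$. That region has volume at least $(c\min(h,\rho)-C)\rho^{d-1}$. Hence $\min(h,\rho)\le C$. Also $h\le\rho+1$, since $x$ and $y$ are adjacent.

(ii) Take a sequence of counterexamples with $\rho\to\infty$ and $p(x)=p'(x)=0$. For $z\in\R^d$ put $F(z)=p(w)/\rho$, where $w$ is a vertex with $|p'(w)-\rho z|\le1$. By (i), $|F(z)-F(z')|\le C|z-z'|+o(1)$. So a subsequence converges locally uniformly to a continuous map. The limit sends distances less than $1$ to distances at most $1$, and distances greater than $1$ to distances at least $1$. It therefore preserves distance $1$. By the theorem of Beckman and Quarles (1953), every map of $\R^d$ to itself with this property is an isometry when $d\ge2$. This is a contradiction. \qed

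\pf{Proof of Theorem \ref{thm:main}} We may assume that $G$ has a placement; fix one, $p_0$, for reference. Choose distinct vertices $x_u$, $u\in\Z^d$, with $|p_0(x_u)-3u|\le1$. After changing at most two of them, the given vertices $x,y$ occur in this list, and $|p_0(x_u)-3u|\le C(d)$. By Lemma \ref{lem:rough}(i), $t_u=p(x_u)$ is a $\Lambda_0$-chart for every placement $p$, with $\Lambda_0$ depending only on $d$ and $a$. By Proposition \ref{prop:read}, it suffices to construct $n$ readings at each site $u$ from edges within distance $O(\rho)$ of $t_u$. We need $\delta$ to be a prescribed small number in part (a), and $\delta=O(\sigma)$ in part (b).

Let $\Theta=E_uE_u^T$. By the Cayley--Hamilton theorem, $(\det\Theta)\Theta^{-1}$ is a polynomial in $\Theta$. Its coefficients, and $\det\Theta$, are sums of principal minors of $\Gamma_u$, up to sign. Also $E_u^T\Theta^jE_v=\Gamma_u^jE_u^TE_v$, and inner products are linear in squared distances:
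\begin{equation}\label{eq:polar}
2\ip{t_1-t_2}{t_3-t_4}=|t_1-t_4|^2+|t_2-t_3|^2-|t_1-t_3|^2-|t_2-t_4|^2 .
\end{equation}
Consequently
\begin{equation}\label{eq:rational}
\xi_u=P/F,\qquad1\le F\le F_{\max},
\end{equation}
where $P$ and $F$ are fixed polynomials in the squared distances $|t_v-t_w|^2$ for $v,w\in Q_{k+1}(u)$, and $F_{\max}$ is a constant.

\medskip\noindent{\bf (a)} We claim that for any $m$ and $\eta>0$, the following is possible once $\rho$ is large. For each pair $v\ne w$ with $\|v-w\|\le2k+2$, we can compute $m$ random vectors $(\hat\alpha,\hat D)$ with variances at most $\eta$ and with the common mean
\begin{equation}\label{eq:pairs}
\alpha_{vw}\,(1,|t_v-t_w|^2),\qquad|\alpha_{vw}-1|\le\eta .
\end{equation}
All these vectors, over all pairs, are computed from disjoint sets of edges.

To prove the claim, fix a large odd integer $m'$ and let $\lambda=\lfloor\rho/20\rfloor$. Order each pair lexicographically, and call $w-v$ its type. To the pair we attach $2m'$ simplices $A_i,A'_i$, indexed by $i$ modulo $m'$. Each has vertices $x_{v+o_0},\dots,x_{v+o_d}$, where $o_0=O(1)$ and $o_j=\lambda e_j+O(1)$ for $j\ge1$. The offsets depend only on the type and on the simplex.

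For each type, form the differences between two of its offsets, and the differences between an offset and either $0$ or $w-v$. We require all these differences, over all types, to be nonzero and distinct up to sign. When the offsets are chosen one at a time, each choice excludes a number of values that is bounded independently of $\rho$. So the requirement can be met. It ensures that an edge between two simplices, or between a simplex and $\{x_v,x_w\}$, determines the pair $v,w$ and its role for that pair. For large $\rho$ all these edges belong to $G$, because their lengths under $p_0$ are less than $\rho$.

Let $M_i$ and $M_i'$ be the matrices of edge vectors of $A_i$ and $A'_i$ at their first vertices, under $p$, divided by $3\lambda$. Put
$$H_{ij}=M_i^TM'_j,\qquad g_i=M_i^T(t_v-t_w),\qquad g'_j=(M'_j)^T(t_v-t_w).$$
By Lemma \ref{lem:rough}(ii), $H_{ij}=I+o(1)$. Moreover,
$$(g'_j)^T({\rm adj}\,H_{ij})\,g_i=(\det H_{ij})\,|t_v-t_w|^2 .$$
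Formula (\ref{eq:polar}) gives unbiased estimates $\hat H_{ij},\hat g_i,\hat g'_j$. They use, respectively, the edges between $A_i$ and $A'_j$, between $A_i$ and $\{x_v,x_w\}$, and between $A'_j$ and $\{x_v,x_w\}$. Their errors in $L^2$ are $O(\sigma/\rho)$, $O(\sigma)$ and $O(\sigma)$. Each observation enters $\hat H_{ij}$ through a matrix of rank one. Hence all minors of $\hat H_{ij}$ are multi-affine in the observations, and so are unbiased.

For each $j$ modulo $m'$, consider the vector
$$\Big(\det\hat H_{j,2j},\ \ (\hat g'_{2j})^T({\rm adj}\,\hat H_{j,2j})\,\hat g_j\Big)\prod_{i\ne j}\det\hat H_{i,i+j}.$$
Since $m'$ is odd, different values of $j$ use disjoint edges. Each of these vectors has mean $\alpha_{vw}(1,|t_v-t_w|^2)$, where
$$\alpha_{vw}=\prod_i\det M_i\,\det M'_i=1+o(1)$$
does not depend on $j$. For fixed $m'$, the product over $i\ne j$ tends to $1$ in $L^2$ as $\rho\to\infty$. So for large $\rho$ the variances are at most a constant $C(d,a,\sigma)$ that does not depend on $m'$. Choose $m'$ large and average in $m$ disjoint groups. This proves the claim.

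Now fix $\delta$. Choose an integer $N$ with $(1-1/F_{\max})^N\le\delta^2/8$, and put $q=1-(1-F/F_{\max})^N$. Since $F$ divides $q$, the vector $q\,(1,\xi_u)$ is a polynomial in the squared distances. Give each factor of each monomial its own variable, so that this polynomial becomes multi-affine. Assign to each variable an unused vector $(\hat\alpha,\hat D)$ for the corresponding pair. In each monomial, replace the variables present by their $\hat D$, and multiply by the $\hat\alpha$ of all absent variables. Finally multiply by $1-3\delta^2/4$.

The result has mean $q_u(1,\xi_u)$, where $q_u=(1-3\delta^2/4)\,q\prod\alpha_{vw}$ and the product is over all the variables. Repeating the construction $n$ times gives the same $q_u$ each time. The number $m$ of vectors needed for each pair depends only on $d,a,\delta$. If $\eta$ is small enough, then (\ref{eq:reading}) holds. This proves (a).

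\medskip\noindent{\bf (b)} Constants may now depend on $\rho$. We first express $|t_v-t_w|^2$, for $\|v-w\|\le2k+2$, in terms of edge lengths. We use barycentric coordinates, as in Khan, Kar and Moura (2009).

A {\em chain} is a sequence $A_0,\dots,A_j$ of $(d+1)$-sets of vertices such that $\{x_v\}\cup A_0$, each $A_i\cup A_{i+1}$, and $A_j\cup\{x_w\}$ are cliques. Let $\Delta\ge0$ be the product of the Gram determinants of these simplices. It is a polynomial in squared edge lengths. If $\Delta>0$, Cramer's rule expresses the barycentric coordinates, relative to $A_i$, of the vertices of the next set as polynomials divided by the Gram determinant of $A_i$. Composing these expressions shows that $\Delta^2|t_v-t_w|^2$ agrees with a fixed polynomial whenever $\Delta>0$. Hence $\Delta^3|t_v-t_w|^2$ is a polynomial for all placements.

Apply Lemma \ref{lem:local}(i) at points spaced at most $1$ apart along the segment from $t_v$ to $t_w$. Since $\rho\ge7$, every placement has a chain of bounded length with $\Delta\ge1$. Summing over all chains of at most this length writes $|t_v-t_w|^2$ as a ratio of polynomials, with denominator $\sum\Delta^3\ge1$. Together with (\ref{eq:rational}), this gives $\xi_u=P_u/F_u$ with $1\le F_u\le C$. Here $P_u,F_u$ are polynomials determined by $G$, of bounded degree and with bounded coefficients, in the squared lengths of edges near $x_u$.

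An observation $X$ with law $N(\mu,\tau^2)$ can be split into $m$ independent $N(\mu,m\tau^2)$ observations. Namely, take $X+\tau\sqrt m(\zeta_i-\bar\zeta)$, where $\zeta_1,\dots,\zeta_m$ are auxiliary independent standard Gaussians with average $\bar\zeta$. Using a fresh observation for each factor of each monomial, we obtain any fixed number of independent unbiased estimates of $P_u$ and $F_u$, with errors $O(\sigma)$ in $L^2$. They are also independent across sites.

Let $h=1/\max(\hat F_1,1)$ and $h'=1/\max(\hat F_2,1)$. Then $|hF_u-1|\le|\hat F_1-F_u|$, so $\alpha=F_u\E h$ satisfies $|\alpha-1|\le C\sigma$. The vector
$$(1-\delta^2/2)\,(2-h'\hat F_3)\,h\,(\hat F_4,\hat P)$$
has mean $q_u(1,\xi_u)$, with $q_u=(1-\delta^2/2)(1-(1-\alpha)^2)$. Its factors are independent, so its covariance is at most $C\sigma^2I$. Thus (\ref{eq:reading}) holds when $\delta$ is a sufficiently large multiple of $\sigma$ and $\sigma$ is small. Averaging the final estimator over the auxiliary Gaussians does not increase its mean square error. \qed

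\pf{Proof of Corollary \ref{cor:pos}} Fix labels $x_u$ as above, and an integer $L$ so large that $A$ lies within distance $L$ of $t_0$ in every placement. The map $w\mapsto t_{Lw}/L$ is a $\Lambda$-chart. So the boundedly many {\em landmarks} $x_{Lw}$, $w\in Q_k(0)$, include a fat simplex after rescaling by $1/L$.

Estimate the distances among the landmarks, and from each $x\in A$ to the landmarks, truncating to $[0,CL]$. Let $\Delta$ and $\Delta_x$ be the largest errors in these two groups. Both are $O(\eps)$ in $L^2$. Place the landmarks so as to minimize the largest discrepancy with the estimates, and then place each $x$ in the same way. By Lemma \ref{lem:local}(ii), some isometry $g$ matches the landmarks to within $C\Delta$. Since $g(p(x))$ is a candidate position for $x$, the chosen position has discrepancy at most $C(\Delta+\Delta_x)$. Apply the lemma to the landmarks together with $x$, and compare the resulting isometry with $g$ on the fat simplex. This gives $|\hat p(x)-g(p(x))|\le C(\Delta+\Delta_x)$. \qed

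\pf{Proof of Proposition \ref{prop:plane}} Let $G$ join the points of $\Z^2$ at distance at most $\rho+1/2$, and take $x=0$, $y=Le_1$. We compare the placement $p(w)=w$ with
$$p'(w)=w-h\Big(1-\frac{\log(1+|w|)}{\log(1+L)}\Big)_+e_1,\qquad h=\sigma\sqrt{\log L}.$$
The Lipschitz constant of $p'-p$ on $\R^2$ tends to $0$, so $p'$ is a placement of $G$ for large $L$. The squared length of an edge at $w$ changes by at most $Ch/((1+|w|)\log L)$, and does not change if $|w|>L+\rho+1$. The squares of these changes sum to at most $C\sigma^2$. Hence the two Gaussian laws of the observations have total variation distance bounded away from $1$. The two values of the distance differ by $h$. So under one of the two placements, any estimator errs by at least $h/2$ with probability bounded below. \qed

\section{Concluding remarks and questions}

\begin{enumerate}
\item The order $\sigma$ in Theorem \ref{thm:main}(b) cannot be improved in general. For small $a$, apply the last argument to the lattice $d^{-1/2}\Z^d$, moving a single point by $\sigma$.

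\item Part (b) also holds if independent $N(0,\sigma^2)$ errors are added to the lengths rather than to their squares. Split each observation into $m$ pieces as above, square each piece, and subtract $m\sigma^2$.

\item We have no matching upper bound in the plane. Is mean square error $O(\sigma^2\log L)$ attainable there? The argument of Section 3 also works for $d=2$, but both estimates in Lemma \ref{lem:overlap} use $d\ge3$.

\item Our estimators are not efficient: the substitution in Section 4 involves a sum over all percolation configurations in a box. Can the same accuracy be achieved in polynomial time?

\item Part (a) compensates for large noise by increasing the range. If $\rho$ is fixed, is bounded error possible at every noise level, or is there a threshold?

\item We have assumed that the points are separated and leave no large holes. Does Theorem \ref{thm:main} have an analogue for the infinite cluster of a supercritical Poisson network, or for points near the boundary of a finite network?
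\end{enumerate}

\end{document}
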